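# Conformal infinitesimal bendings of Euclidean hypersurfaces of dimensions four and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dajczer, Jimenez and Vlachos classified the hypersurfaces $M^n\subset\mathbb R^{n+1}$, $n\ge5$, that admit nontrivial conformal infinitesimal bendings. We give the classification for $n=4$. Exactly one new class appears. Its members have four distinct principal curvatures and depend on twelve functions of one variable. Their bending is unique up to scale and trivial bendings, and never extends to second order. For $n=3$ we describe the real-analytic examples, on an open dense set, by Cauchy data along a surface.

## 1. Introduction

A *conformal infinitesimal bending*, or simply a *bending*, of an immersion $f\colon M^n\to\mathbb R^m$ is a map $\mathcal T\colon M\to\mathbb R^m$ such that
$$\langle d\mathcal T(X),df(Y)\rangle+\langle df(X),d\mathcal T(Y)\rangle=2\rho\langle X,Y\rangle \tag{1}$$
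for some function $\rho$. It is *trivial* if it is locally the restriction of a conformal Killing field. It is *nowhere trivial* if it is trivial on no nonempty open set. All objects are smooth unless stated otherwise.

### Known results

For hypersurfaces with $n\ge5$, Dajczer and Jimenez [DJ] showed that a nowhere trivial bending forces a principal curvature of multiplicity at least $n-2$. Dajczer, Jimenez and Vlachos [DJV] then classified these hypersurfaces. Locally, on an open dense set, they are conformally flat, conformally surface-like, conformally ruled, or envelopes of special hyperbolic or special elliptic sphere congruences. In the last two cases the bending is essentially unique if the hypersurface is not surface-like. Jimenez and Tojeiro [JT] later studied the bendings that also preserve the Möbius metric, with a classification for $n\ge5$. We know of no classification of bendable hypersurfaces for $n=4$ or $n=3$.

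For finite conformal deformations, the case $n\ge5$ is due to Cartan [C1]. In [C2] he showed that for $n=4$ there are deformable hypersurfaces with four distinct principal curvatures. He also considered $n=3$; see [LMW, Remark 1.4]. The classification of conformal variations for $n=4$ is described as open in [DJV].

### Dimension four

Call $f\colon M^4\to\mathbb R^5$ *simple* if its principal curvatures $\lambda_i$ are distinct at every point. In *principal coordinates*, the three fundamental forms are
$$\sum H_i^2dx_i^2,\qquad \sum H_iV_i\,dx_i^2,\qquad \sum V_i^2dx_i^2,\qquad V_i=\lambda_iH_i .$$
Put $\epsilon=(1,1,-1,-1)$ and $(y,y')=\sum\epsilon_iy_iy_i'$. Consider three classes of hypersurfaces.

**(I)** There is a principal curvature of constant multiplicity 3 or 4. These hypersurfaces are conformally flat.

**(II)** There is a principal curvature of constant multiplicity 2, and the surface $g\colon L^2\to\mathbb S^6_1$ formed by its curvature spheres in de Sitter space is ruled, special hyperbolic or special elliptic.

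Here *ruled* means foliated by geodesics of $\mathbb S^6_1$. *Special hyperbolic* (respectively, *special elliptic*) means that a positive multiple $k$ of $g$ satisfies $k_{uv}=qk$ (respectively, $k_{uu}+k_{vv}=qk$) in some coordinates, for some function $q$. These are the classes of [DJV, §1].

**(III)** The hypersurface is simple and has principal coordinates in which
$$(H,H)=(H,V)=(V,V)=0. \tag{2}$$
We call it *triply Guichard*, since each of its three fundamental forms satisfies the Guichard-type condition $a_{11}+a_{22}=a_{33}+a_{44}$.

**Theorem A.** *If $f\colon M^4\to\mathbb R^5$ has a nowhere trivial bending, then near each point of an open dense set it belongs to class (I), (II) or (III). Conversely, every hypersurface in these classes locally has a nowhere trivial bending.*

*In class (II), if $g$ is special and $f$ is nowhere conformally surface-like, the bending is locally unique up to a constant factor and trivial bendings.*

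**Theorem B.** *Let $M^4$ be connected and let $f$ be simple.*

1. *The space of bendings modulo trivial ones has dimension at most one. If it has dimension one, $f$ is triply Guichard near every point. The converse holds if $M$ is simply connected.*
2. *If $f_t$ is a variation of $f$ with induced metrics $e^{2\phi_t}\langle\,,\rangle+O(t^3)$, then its variational field is trivial.*
3. *Up to Möbius congruence, $M$ has at most one conformal immersion into $\mathbb R^5$ other than $f$. It has none if $f$ has a nontrivial bending. Every conformal variation of $f$ is trivial.*

Class (III) is parametrized by the following system for functions $\beta_{ij}$, $i\ne j$, and $V_i$. The indices $i,j,k$ are distinct.
$$\partial_k\beta_{ij}=\beta_{ik}\beta_{kj},\qquad \partial_i\beta_{ij}+\partial_j\beta_{ji}+\sum_k\beta_{ki}\beta_{kj}+V_iV_j=0, \tag{3}$$
$$\epsilon_j\partial_j\beta_{ij}+\epsilon_i\partial_i\beta_{ji}+\sum_k\epsilon_k\beta_{ik}\beta_{jk}=0, \tag{4}$$
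and $y=V$ solves
$$\partial_jy_i=\beta_{ji}y_j,\qquad \partial_iy_i=-\epsilon_i\sum_j\epsilon_j\beta_{ij}y_j. \tag{5}$$

**Theorem C.**

1. *For a solution $(\beta,V)$ of (3)–(5), the linear system (5) is completely integrable. Let $H$ solve (5), and suppose that at one point (2) holds, all $H_i>0$, and the $V_i/H_i$ are distinct. Then $H,V$ define a triply Guichard hypersurface near that point. All triply Guichard hypersurfaces arise locally in this way.*
2. *Fix $a\in\mathbb R^4$ with the $\epsilon_ia_i^2$ distinct. The value $V(0)$ and the twelve analytic germs $s\mapsto\beta_{ij}(sa)$ can be prescribed arbitrarily. They determine a unique analytic germ of solution of (3)–(5).*

Section 5 also gives an elementary example. In particular, the main theorem of [DJV] is false for $n=4$. By contrast, Cartan's list for conformal variations remains valid.

**Corollary D.** *Let $f\colon M^4\to\mathbb R^5$ have a conformal variation that is trivial on no open set. Near each point of an open dense set, $f$ is conformally flat, conformally surface-like, or the envelope of a surface $g$ of one of these kinds:*

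- *$g$ is ruled;*
- *$g_{uv}=\Gamma^1g_u+\Gamma^2g_v$ modulo $g$, with $\Gamma^1_u=\Gamma^2_v=2\Gamma^1\Gamma^2$, where $u,v$ are real coordinates or $v=\bar u$.*

*Envelopes of either kind locally have nontrivial conformal variations.*

### Dimension three

Let $f_0\colon\Sigma^2\to\mathbb R^4$ have metric $I_0$ and second fundamental form $\alpha$. Let $\mathcal T_0$ be a bending of $f_0$ with factor $\rho_0$, and put $\gamma=(\operatorname{Hess}\mathcal T_0)^\perp-\rho_0\alpha$. A *strip* consists of these data, an orthonormal normal frame $\nu,N$, and a function $\psi$ such that
$$\gamma_\nu+\psi\alpha_N=-\rho_1I_0\quad\text{for some function }\rho_1. \tag{6}$$
Subscripts $\nu,N$ denote normal components. The strip is *regular* if $I_0$, $\alpha_N$ and $\gamma_N-\psi\alpha_\nu$ are pointwise linearly independent.

A hypersurface $f\colon M^3\to\mathbb R^4$ with bending $\mathcal T$ *extends* the strip if $\Sigma\subset M$ and, along $\Sigma$, we have $f=f_0$, $\mathcal T=\mathcal T_0$, $N$ is normal to $f$, and $\psi=\langle d\mathcal T(\nu),N\rangle$.

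**Theorem E.**

1. *Let $f\colon M^3\to\mathbb R^4$ have a nowhere trivial bending $\mathcal T$. Near each point of an open dense set, either $f$ is conformally flat or $(f,\mathcal T)$ extends a regular strip through that point. The strip can be taken analytic if $f$ and $\mathcal T$ are.*
2. *Every regular analytic strip extends locally to a unique analytic pair $(f,\mathcal T)$, and $\mathcal T$ is nowhere trivial. Conformally flat hypersurfaces whose principal curvatures have constant multiplicities also have nowhere trivial bendings locally.*
3. *Near any nonumbilic point, every analytic surface in $\mathbb R^4$ carries regular analytic strips. The normal part of $\mathcal T_0$ can be any analytic normal field whose 2-jet at that point lies in a certain nonempty open set.*

Theorems A, B(1), B(2), C and E are, to our knowledge, new. We know [C2] only through the accounts in [DJV] and [LMW]. We therefore claim no priority over it for the statements about finite deformations, which are proved here independently.

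Some methods are borrowed. Lie algebra valued one-forms are used as in the theory of isothermic surfaces; see [BC]. The argument for Proposition 4 is modelled on the Cartan–Moore theory of flat bilinear forms (see [DT]) and on the Guichard coordinates of conformally flat hypersurfaces of $\mathbb R^4$, due to Hertrich-Jeromin and refined in [CT]. Section 7 adapts Janet's proof of the local isometric embedding theorem.

## 2. Deformation forms

Let $f\colon M^n\to\mathbb R^{n+1}$, $n\ge3$, have local unit normal $N$ and shape operator $A$. We write $C\equiv C'$ if $C-C'$ is a function times the identity $I$, and $\mathring C$ for the trace-free part of $C$.

Write Lorentz space as $\mathbb R^{n+1}\oplus\operatorname{span}(o,w)$, with $o,w$ null and $\langle o,w\rangle=1$. Put $\Psi(x)=o+x-\frac12|x|^2w$ and $F=\Psi\circ f$. Identifying $X$ with $F_*X$ and $N$ with $\Psi_*N$, we have
$$d_XF=X,\qquad d_XY=\nabla_XY+\langle AX,Y\rangle N-\langle X,Y\rangle w,\qquad d_XN=-AX.$$
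Bivectors act by $(a\wedge b)c=\langle a,c\rangle b-\langle b,c\rangle a$.

For a constant $\kappa$, a *deformation form of type $\kappa$* is a one-form
$$\eta(X)=BX\wedge N+PX\wedge F+\theta(X)F\wedge N, \tag{7}$$
with $B,P$ symmetric, such that $d\eta(X,Y)+\kappa[\eta(X),\eta(Y)]=0$. Unless stated otherwise, $\kappa\in\{0,1\}$.

Put $\hat A=A+\kappa B$ and $d^\nabla B(X,Y)=(\nabla_XB)Y-(\nabla_YB)X$. The components of the defining equation are
$$BX\wedge AY+AX\wedge BY+\kappa BX\wedge BY=PX\wedge Y+X\wedge PY, \tag{8}$$
$$d^\nabla B(X,Y)=\theta(X)Y-\theta(Y)X, \tag{9}$$
$$d^\nabla P(X,Y)=\theta(X)\hat AY-\theta(Y)\hat AX, \tag{10}$$
$$d\theta(X,Y)=\langle\hat AX,PY\rangle-\langle\hat AY,PX\rangle. \tag{11}$$
By (8) and (9), $B$ determines $P$ and $\theta$. For any function $c$, the equations are invariant under the *gauge change*
$$(B,P,\theta)\mapsto(B+cI,\;P+c\hat A+\tfrac12\kappa c^2I,\;\theta+dc).$$

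**Bendings correspond to type 0.** Associate to a bending the tensor $B$ given by
$$\langle BX,Y\rangle=\langle\operatorname{Hess}\mathcal T(X,Y),N\rangle-\rho\langle AX,Y\rangle.$$
We use two results of [DJ], also recalled in [DJV, §2]:

- equations (8) and (9) hold with $\kappa=0$, $P=-\operatorname{Hess}\rho$ and $\theta=d\rho\circ A$;
- $\mathcal T$ is trivial if and only if $B\equiv0$.

Equation (10) then follows from the Ricci identity and the Gauss equation, and (11) from the Codazzi equation.

Conversely, let $\eta$ have type 0 on a simply connected domain, and write $\eta=d\Phi$. Since $\Phi F\perp F$, we can write $\Phi F=\Psi_*\mathcal T-\rho F$. Since $\eta F=0$, we have $d(\Phi F)=\Phi\,dF$, and skew-symmetry of $\Phi$ gives (1). Differentiating again and pairing with $N$ shows that the tensor of $\mathcal T$ is $B-\langle\Phi w,N\rangle I\equiv B$.

**Conformal immersions correspond to type 1.** Let $\tilde f$ induce the metric $e^{2\phi}\langle\,,\rangle$, and put $\tilde F=e^{-\phi}\Psi\circ\tilde f$. Let $G(x)$ be the Lorentz transformation taking $F$, $F_*X$, $N$ to $\tilde F$, $\tilde F_*X$, $\Psi_*\tilde N$. Then $\eta=G^{-1}dG$ kills $F$. Moreover $\eta(X)Y$ is a difference of second fundamental forms, so it is normal and symmetric. Hence $\eta$ is a deformation form of type 1, and $\hat A=e^\phi\tilde A$.

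Conversely, a form of type 1 is locally $G^{-1}dG$. Then $GF$ is an isometric immersion into the light cone, which locally gives a conformal immersion. A gauge change replaces $G$ by $G\exp(cF\wedge N)$ and leaves $GF$ unchanged. Thus two conformal immersions are locally Möbius congruent exactly when their tensors $\hat A$ agree modulo $I$, for suitable choices of normals.

Until Section 7 we take $n=4$. Let $e_i$ be an orthonormal principal frame and put $\lambda_{ij}=\lambda_i-\lambda_j$. We use the same notation for other differences. The Gauss equation gives, for the sectional curvatures,
$$K_{12}+K_{34}-K_{13}-K_{24}=\lambda_{14}\lambda_{23}. \tag{12}$$
The left side is a component of the Weyl tensor.

**Lemma 1.** *Suppose (8) holds at a point.*

*(a) If the $\lambda_i$ are distinct, then $B$ and $P$ are diagonal in the frame $e_i$.*

*(b) Suppose $\lambda_1,\lambda_2,\lambda_3$ are distinct and $\lambda_3=\lambda_4$. Put $\Delta=\operatorname{span}(e_3,e_4)$. Then either $B$ acts as a scalar on $\Delta$, or $\kappa=1$ and $\Delta^\perp$ is an eigenspace of $\hat A$.*

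*Proof.* Let $\kappa=0$ and $\{i,j,k,l\}=\{1,2,3,4\}$. Write $B_{jk},P_{jk}$ for matrix entries and $b_i,p_i$ for diagonal entries. The components of (8) are
$$\lambda_iB_{jk}=P_{jk},\qquad \lambda_ib_j+\lambda_jb_i=p_i+p_j.$$
Eliminating $P$ gives
$$\lambda_{il}B_{jk}=0,\qquad \lambda_{ij}b_{kl}+\lambda_{kl}b_{ij}=0. \tag{13}$$
Both assertions follow.

Let $\kappa=1$. By (8), the curvature operators $\Lambda^2A$ and $\Lambda^2\hat A$ have the same Weyl part $W$. It is scalar on each of the three planes $\operatorname{span}(e_i\wedge e_j,e_k\wedge e_l)$. By (12), the differences of its three eigenvalues are $\pm\frac12\lambda_{ij}\lambda_{kl}$. The same description holds in an eigenframe of $\hat A$. The only decomposable bivectors in such a plane are the multiples of its two generators.

In case (a) the three eigenvalues are distinct. So $W$ determines the coordinate planes, and hence the axes. Thus $\hat A$ is diagonal, and so is $P$ by (8).

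In case (b), $W$ has exactly one two-dimensional eigenspace, which determines the pair $\{\Delta,\Delta^\perp\}$. So $\hat A$ has an eigenframe with $\hat e_1,\hat e_2\in\Delta^\perp$ and $\hat e_3,\hat e_4\in\Delta$. Its eigenvalues satisfy $\hat\lambda_{12}\hat\lambda_{34}=0$, while the other two such products are nonzero. This proves (b). ∎

## 3. Multiple principal curvatures

Hypersurfaces of class (I) are locally bendable. If $f$ is umbilical, $\mathcal T=\varphi N$ is a bending with $B\equiv\operatorname{Hess}\varphi$, for any function $\varphi$. If $\lambda$ has multiplicity $n-1$, the map $S=N+\lambda F$ has rank one, and $S\wedge dS$ is a deformation form of type 0 with $B=A-\lambda I$. Both constructions also work for $n=3$.

Now let $\lambda$ have constant multiplicity 2, with eigendistribution $\Delta$. By the Codazzi equation, $\Delta$ is umbilical and $\lambda$ is constant on its leaves. Put $A_0=A-\lambda I$ and $S=N+\lambda F$. Then $dS=-A_0+d\lambda\,F$, so $S$ induces a spacelike immersion $g$ of the local leaf space $L^2$ into $\mathbb S_1^6$. This is the surface in (II). We identify $\Delta^\perp$ with the pull-back of $TL$.

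We use the standard fact that $f$ is locally conformally surface-like exactly when $\Delta^\perp$ is umbilical [DT, Corollary 9.33].

Let $r$ be the dimension of the span of the second fundamental form $\alpha^g$. For $X,Y\in\Delta^\perp$ and $T\in\Delta$, the vectors $F$ and $T$ are normal to $g$, and
$$\langle\alpha^g(X,Y),F\rangle=\langle A_0X,Y\rangle,\qquad \langle\alpha^g(X,Y),T\rangle=\langle\nabla_XT,A_0Y\rangle. \tag{14}$$
Hence $r\ge1$. If $r=1$ on an open set, the second form in (14) is a multiple of the first. Then $\Delta^\perp$ is umbilical and $f$ is surface-like there.

**Proposition 2.** *The deformation forms of type $\kappa$ with $B|_\Delta=0$ are exactly the pull-backs of the forms $g\wedge(dg\circ E)$, where $E$ is an endomorphism field on $L$ with*
$$\operatorname{tr}E+\kappa\det E=0,\qquad g\wedge d(dg\circ E)=0. \tag{15}$$
*Moreover $B=A_0E$.*

*Proof.* Put $P_0=P-\lambda B$. Equation (8) holds with $A_0,P_0$ in place of $A,P$. On the pair $(e_i,e_j)$, its left side is a multiple of $e_i\wedge e_j$, and vanishes unless $e_i,e_j$ span $\Delta^\perp$. So $P_0$ is diagonal and five of the six pairwise sums of its eigenvalues vanish. Hence $P_0=0$.

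Thus $\eta=S\wedge\zeta$, where $\zeta=-B-\theta F$ is orthogonal to $S$. The defining equation splits into $S\wedge d\zeta=0$ and
$$dS(X)\wedge\zeta(Y)+\zeta(X)\wedge dS(Y)+\kappa\,\zeta(X)\wedge\zeta(Y)=0. \tag{16}$$

Let $X,Y$ be a basis of $\Delta^\perp$. Then $\zeta(X),\zeta(Y)\in\operatorname{im}dS$. For $\kappa=0$, this follows by wedging (16) with $dS(X)$ and $dS(Y)$. For $\kappa=1$, it follows because (16) says
$$(dS+\zeta)(X)\wedge(dS+\zeta)(Y)=dS(X)\wedge dS(Y).$$
So $\zeta=dS\circ E$ on $\Delta^\perp$, and (16) becomes $\operatorname{tr}E+\kappa\det E=0$.

In both cases $dS+\kappa\zeta$ has rank two on $\Delta^\perp$. Taking $Y=T\in\Delta$ in (16) therefore gives $\zeta(T)=0$. Hence $\iota_T\eta=0=\iota_Td\eta$, so $\eta$ and $E$ descend to $L$.

Conversely, given $E$, put $\zeta=dS\circ E$. Then $S\wedge\zeta$ satisfies the defining equation and has the form (7) with $B=A_0E$ and $P=\lambda B$. Since $\langle\zeta,F\rangle=0=\langle d\zeta,F\rangle$, the form $\langle\zeta(X),Y\rangle$ is symmetric. So $B$ is symmetric. ∎

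The second equation in (15) says that $E$ is a Codazzi tensor and
$$\alpha^g(EX,Y)=\alpha^g(X,EY). \tag{17}$$
At each point, the trace-free solutions of (17) form a space of dimension $3-r$.

**Proof of Theorem A where $f$ is not simple.** We work where the multiplicities are locally constant. Class (I) has been treated.

Suppose the multiplicities are $(2,2)$. Then $A_0$ is scalar on $\Delta^\perp$, so by (14) $g$ is umbilical in the direction $F$. Along a leaf, $F$ sweeps out an open set of null directions in the four-dimensional normal space of $g$, and hence spans it. Thus $g$ is umbilical. In isothermal coordinates with metric $e^{2\phi}(du^2+dv^2)$ we have $g_{uv}=\phi_vg_u+\phi_ug_v$. Then $k=e^{-\phi}g$ shows that $g$ is special hyperbolic.

Suppose the multiplicities are $(2,1,1)$. By Lemma 1 and a gauge change, $B|_\Delta=0$. Proposition 2 gives a trace-free $E$, nonzero on an open dense set, with $\eta=g\wedge(dg\circ E)$ closed. Near each point of an open dense set, one of three cases occurs.

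- **$\det E<0$.** Choose coordinates with $E\partial_u=m\partial_u$, $E\partial_v=-m\partial_v$ and $m>0$. With $k=\sqrt m\,g$ we have $\eta=k\wedge k_u\,du-k\wedge k_v\,dv$. This is closed exactly when $k\wedge k_{uv}=0$.
- **$\det E>0$.** Choose coordinates with $E\partial_u=m\partial_v$, $E\partial_v=-m\partial_u$ and $m>0$. Then $\eta=k\wedge k_v\,du-k\wedge k_u\,dv$. This is closed exactly when $k\wedge(k_{uu}+k_{vv})=0$.
- **$\det E=0$ identically.** Choose coordinates with $E\partial_u=m\partial_v$, $E\partial_v=0$ and $m\neq0$. Then $\eta=m\,g\wedge g_v\,du$. It is closed for some such $m$ exactly when $\operatorname{span}(g,g_v)$ is independent of $v$, that is, when the $v$-curves are rulings.

In the last case $F$ is orthogonal to a fixed spacelike plane on each set $u=\text{const}$, so $f$ is conformally ruled. Each computation is reversible, which proves the converse for class (II).

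Finally, let $g$ be special and $f$ nowhere surface-like. On a dense set the multiplicities are $(2,1,1)$ and $r=2$. So any other bending has tensor $hE$ for some function $h$. Since $E$ is invertible, (15) gives $dh=0$. ∎

The simple case of Theorem A is contained in Theorem B(1).

## 4. Four distinct principal curvatures

Throughout this section $f$ is simple. By Lemma 1, $B$ and $P$ are diagonal, with eigenvalues $b_i$ and $p_i$.

**Lemma 3.** *If (8) and (9) hold with $\kappa=0$, then $B\equiv\tau\mathring A^2$ and $d\tau=\tau\sigma$. The one-form $\sigma$ depends only on $A$ and the metric. This holds for any symmetric tensor $A$ with distinct eigenvalues.*

*Proof.* Let $\mu_i$ be the eigenvalues of $\mathring A$. By interpolation, write $b_i=\sum_{m=0}^3r_m\mu_i^m$. By (13),
$$0=\frac{b_{ij}}{\lambda_{ij}}+\frac{b_{kl}}{\lambda_{kl}}=r_3\big(|\mathring A|^2+\mu_i\mu_j+\mu_k\mu_l\big)+2r_1.$$
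The three numbers $\mu_i\mu_j+\mu_k\mu_l$ are distinct, so $r_3=r_1=0$.

After changing $\theta$, we may take $B=\tau\mathring A^2$ in (9). For $j\ne i$ this gives
$$e_i(\tau)\mu_j^2+\tau\langle d^\nabla(\mathring A^2)(e_i,e_j),e_j\rangle=\theta(e_i).$$
Subtract the equations for $j$ and $k$, multiply by $\mu_j^2-\mu_k^2$, and sum over $j,k\ne i$. The coefficient of $e_i(\tau)$ is positive, since three distinct real numbers cannot have the same square. Solving for $e_i(\tau)$ defines $\sigma$. ∎

Call a deformation form *nontrivial at $x$* if neither $B(x)$ nor $(2A+\kappa B)(x)$ is scalar. For $\kappa=0$ this means $B(x)\not\equiv0$. For $\kappa=1$ it means $\hat A(x)\not\equiv\pm A(x)$.

**Proposition 4.** *(a) Suppose a form of type $\kappa$ is nontrivial at $x$. Near $x$, the quantity*
$$q_i=\lambda_{ij}b_{ik}+\lambda_{ik}b_{ij}+\kappa b_{ij}b_{ik}\qquad(i,j,k\text{ distinct}) \tag{18}$$
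*is independent of $j,k$ and is nonzero, and principal coordinates exist. In any such coordinates, $c_i=1/(q_iH_i^2)$ depends only on $x_i$. Two of the $c_i$ are positive, two are negative, and*
$$\sum c_iH_i^2=\sum c_iH_iV_i=0,\qquad\sum c_iV_i^2=-\kappa. \tag{19}$$
*Reparametrizing and reordering the coordinates gives $c_i=\epsilon_i$.*

*(b) Conversely, if (19) holds with $c_i=\epsilon_i$, then locally there is an everywhere nontrivial form of type $\kappa$.*

*Proof.* (a) On $\mathbb R^4$ consider the form of signature $(2,2)$
$$Q\big((h,\lambda,b,p),(h',\lambda',b',p')\big)=\lambda b'+\lambda'b+\kappa bb'-hp'-h'p.$$
Equation (8) says that the vectors $v_i=(1,\lambda_i,b_i,p_i)$ are mutually $Q$-orthogonal. Hence $Q(v_i,v_i)=Q(v_i-v_j,v_i-v_k)=q_i$.

Suppose $q_i=0$. Then the three nonzero vectors $(\lambda_{ij},b_{ij})$, $j\ne i$, are mutually orthogonal in a nondegenerate plane. They must lie on one null line. The null lines are $b=0$ and $2\lambda+\kappa b=0$, so the form is trivial at that point. Thus all $q_i\neq0$, and the $v_i$ form an orthogonal basis. Therefore
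$$\sum_i q_i^{-1}v_i\otimes v_i=Q^{-1}.$$
The upper left $2\times2$ block of this identity reads $\sum q_i^{-1}=\sum q_i^{-1}\lambda_i=0$ and $\sum q_i^{-1}\lambda_i^2=-\kappa$. This gives (19) once coordinates are found. The signs of the $q_i$ are given by the signature of $Q$.

By (11), $\theta$ is closed. A local gauge change, which does not affect $q_i$, makes $\theta=0$. Then $I,A,B,P$ are all Codazzi tensors. For distinct $i,j,k$ this gives
$$\langle\nabla_{e_k}e_i,e_j\rangle(v_i-v_j)=\langle\nabla_{e_j}e_i,e_k\rangle(v_i-v_k).$$
Both coefficients vanish, because the $v_i$ are independent. So each distribution $e_i^\perp$ is integrable, and principal coordinates exist.

Put $\beta_{ij}=\partial_iH_j/H_i$ and $\xi_i=H_iv_i$. The remaining Codazzi equations are
$$\partial_j\xi_i=\beta_{ji}\xi_j\qquad(j\neq i). \tag{20}$$
Hence $\partial_j(q_iH_i^2)=2\beta_{ji}Q(\xi_i,\xi_j)=0$.

(b) With the same $\beta_{ij}$, equations (3) are the Gauss equations. Both $H$ and $V$ satisfy the first equation of (5). Differentiating $(H,H)=0$ shows that $H$ satisfies the second. Differentiating $(H,V)=0$ then shows that $V$ does too.

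Write (5) as $dy=\Omega y$, where
$$\Omega_{ij}=\beta_{ji}\,dx_j-\epsilon_i\epsilon_j\beta_{ij}\,dx_i,\qquad\Omega_{ii}=0.$$
This form takes values in $\mathfrak{so}(2,2)$. Put $\Theta=d\Omega-\Omega\wedge\Omega$. Given the first equation of (3), $\Theta_{ij}$ equals $\epsilon_i\,dx_i\wedge dx_j$ times the left side of (4). Since $\Theta H=0$ and all $H_j\ne0$, equation (4) holds and $\Theta=0$.

So (5) is completely integrable and preserves inner products. By Witt's theorem, complete $H,V$ to a basis of solutions $H,V,y,y^*$ with Gram matrix $Q^{-1}$. The vectors $\xi_i=(H_i,V_i,y_i,y_i^*)$ are then $Q$-orthogonal and satisfy (20). Thus $b_i=y_i/H_i$, $p_i=y_i^*/H_i$ and $\theta=0$ solve (8)–(11). The form is nontrivial because $H,V,y$ are independent. ∎

The next lemma is the source of the rigidity statements.

**Lemma 5.** *In triply Guichard coordinates, there are no functions $u_i(x_i)$ on any open set such that*
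$$\sum\epsilon_iu_iH_i^2=\sum\epsilon_iu_iH_iV_i=0,\qquad\sum\epsilon_iu_iV_i^2=1.$$

*Proof.* Suppose there are. Put $\Pi_i=\prod_{j\ne i}\lambda_{ij}$. The sum $\sum\lambda_i^m/\Pi_i$ is $0$ for $m=0,1,2$ and is $1$ for $m=3$. By (2) and Vandermonde's determinant, $\epsilon_iH_i^2=\phi/\Pi_i$ for a nowhere zero function $\phi$. The hypotheses become
$$\sum(\phi u_i-\lambda_i)\lambda_i^m/\Pi_i=0\qquad(m=0,1,2).$$
So $\phi u_i-\lambda_i$ is independent of $i$, and $\lambda_{ij}=\phi\,u_{ij}$.

Multiply the metric by $\phi^2$. The new metric is $\sum h_i^2dx_i^2$, where
$$h_i^{-2}=\epsilon_iU_i>0,\qquad U_i=\prod_{j\ne i}u_{ij}.$$
By (12) and conformal covariance of the Weyl tensor, its sectional curvatures satisfy
$$K_{12}+K_{34}-K_{13}-K_{24}=u_{14}u_{23}. \tag{21}$$

For a diagonal metric,
$$K_{ij}=-T_{ij}-T_{ji}-\sum_{k\ne i,j}h_k^{-2}\,\partial_k\log h_i\;\partial_k\log h_j,\qquad T_{ij}=\frac1{h_ih_j}\partial_i\Big(\frac{\partial_ih_j}{h_i}\Big).$$
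Put $X_i=\epsilon_i(u_i')^2$ and $Y_i=\epsilon_iu_i''$. Here $\partial_i\log h_j=-u_i'/(2u_{ij})$ for $j\ne i$, and
$$4T_{ij}=\frac{U_i}{u_{ij}}\Big[-2Y_i+X_i\Big(\frac2{u_{ij}}-\frac1{u_{ik}}-\frac1{u_{il}}\Big)\Big].$$
Use the identity $U_1(1/u_{12}-1/u_{13})=u_{14}u_{23}$. The terms containing $X_1,Y_1$ on the left of (21) add up to
$$\tfrac12u_{14}u_{23}\Big[Y_1-X_1\Big(\frac1{u_{12}}+\frac1{u_{13}}-\frac1{u_{14}}\Big)\Big].$$
The other terms follow by applying the Klein four-group, which preserves both sides of (21).

For $\{j,k,l\}=\{2,3,4\}$ put
$$s_j=\frac{X_1-X_j}{u_{1j}}+\frac{X_k-X_l}{u_{kl}}.$$
Then (21) becomes
$$\sum Y_i-s_2-s_3+s_4=2. \tag{22}$$
The same equation holds after permuting $2,3,4$, so $s_2=s_3=s_4$. But
$$s_2-s_3=u_{14}u_{23}\sum\frac{X_i}{U_i}=u_{14}u_{23}\sum h_i^2(u_i')^2.$$
Thus every $u_i$ is locally constant, and (22) reads $0=2$. ∎

**Proof of Theorem B.** (1) By Lemma 3, a bending is determined modulo trivial ones by the value of $\tau$ at one point. For a nontrivial bending, $\tau$ vanishes nowhere. Proposition 4(a) then gives (2) near every point.

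Conversely, Proposition 4(b) gives local nonzero solutions of $d\tau=\tau\sigma$, so $\sigma$ is closed. If $M$ is simply connected, there is a global nonzero solution $\tau$. The tensor $B=\tau\mathring A^2$ locally belongs to a form of type 0. These forms agree on overlaps because $B$ determines $P$ and $\theta$. Integrating gives a nontrivial bending.

(2) Suppose the variational field $\mathcal T$ is nontrivial. Construct $G_t$ from $f_t$ as in Section 2, with $G_0=I$, correcting the tangent frame by Gram–Schmidt. The correction is $O(t^3)$. Hence $t^{-1}G_t^{-1}dG_t$ has the form (7) and satisfies (8)–(11) with $\kappa=t$, all modulo $t^2$. Write its tensors as $B^0+tB^1$ and $P^0+tP^1$.

At $t=0$ this form is $d\Phi$, where $\Phi=\dot G_0$ and $\Phi F=\Psi_*\mathcal T-\rho F$. So $B^0$ is the tensor of $\mathcal T$ modulo $I$. It is diagonal and nowhere scalar. Choose the triply Guichard coordinates that it determines.

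The coefficient of $t$ in (8) is the type 0 equation for $B^1,P^1$, with the extra term $B^0X\wedge B^0Y$. This term has no off-diagonal components. So $B^1$ and $P^1$ are diagonal, as in Lemma 1. By (11), $\theta$ is closed modulo $t^2$, and a gauge change removes it.

The vectors $\xi_i(t)$ are now $Q$-orthogonal and satisfy (20) modulo $t^2$, and $q_i(0)\neq0$. As in Proposition 4, it follows that $c_i(t)=\epsilon_i+t\dot c_i(x_i)$ satisfies (19) with $\kappa=t$, modulo $t^2$. The functions $u_i=-\epsilon_i\dot c_i$ contradict Lemma 5.

(3) Let $\tilde f$ be a conformal immersion. The set where $\hat A\equiv\pm A$ is closed. It is also open. Indeed, near one of its points choose the normal so that the sign is $+$ there. Then $A+B/2$ has distinct eigenvalues nearby, and (8) is the type 0 equation for this tensor. Lemma 3 gives $B\equiv0$ nearby. So if $\tilde f$ is not congruent to $f$, its form is nontrivial everywhere, and locally it gives a solution $c$ of (19) with $\kappa=1$.

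If $f$ also has a nontrivial bending, then $u_i=-\epsilon_ic_i$ contradicts Lemma 5.

Suppose a second such immersion gives a solution $c^*$. Then $c-c^*$ solves (19) with $\kappa=0$. If it is nonzero at a point, then there $(c_i-c_i^*)H_i^2$ is a nonzero multiple of $1/\Pi_i$. So it has two positive and two negative entries, and a change of coordinates makes $c-c^*=\epsilon$. Again Lemma 5 is contradicted. Hence $c=c^*$, and the two immersions have the same $q_i$.

By (18), $q_i=\hat\lambda_{ij}\hat\lambda_{ik}-\lambda_{ij}\lambda_{ik}$. Also
$$\hat\lambda_{ij}^2=\hat\lambda_{ij}\hat\lambda_{ik}+\hat\lambda_{ji}\hat\lambda_{jk}.$$
Thus the $q_i$ determine $\hat A$ modulo $I$ up to sign, and the two immersions are locally congruent. The congruence is global, since a Möbius transformation is determined by its restriction to a nonumbilical piece of hypersurface.

Finally, in a conformal variation the trace-free part of $\hat A_t(x)$ is continuous in $t$ and takes finitely many values. It is therefore constant, and the variation is trivial. ∎

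This also completes the proof of Theorem A.

## 5. Construction of the new class

**Proof of Theorem C.** (1) The proof of Proposition 4(b) shows that a triply Guichard hypersurface satisfies (3)–(5), and that (3) and (4) make (5) completely integrable. Conversely, (5) preserves inner products, so (2) holds everywhere once it holds at one point. Equations (3) and the first equations of (5) are the Gauss and Codazzi equations. Bonnet's theorem gives the hypersurface.

(2) We use Cartan's test and the Cartan–Kähler theorem [BCGGG, Chapter III] on $\mathbb R^{20}$, with coordinates $(x,\beta,V)$. Let $\omega$ be the $\mathfrak{so}(5)$-valued form with
$$\omega_{ij}=\beta_{ij}dx_j-\beta_{ji}dx_i,\qquad\omega_{i5}=V_i\,dx_i\qquad(i,j\le4).$$
Put $R=d\omega-\omega\wedge\omega$, $\Theta=d\Omega-\Omega\wedge\Omega$ and $\vartheta=dV-\Omega V$. Then
$$R_{i5}=\vartheta_i\wedge dx_i,\qquad d\vartheta=\Omega\wedge\vartheta-\Theta V.$$
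With the Bianchi identities, these show that the algebraic ideal generated by the four $\vartheta_i$ and the twelve forms $R_{ij},\Theta_{ij}$, $i<j\le4$, is closed under $d$. Its integral manifolds that are graphs over $x$ are the solutions of (3)–(5).

Those equations impose $16+24+12=52$ independent affine conditions on the 64 first derivatives. The free derivatives are $\partial_i\beta_{ij}$ and $\partial_j\beta_{ij}$ for $i<j$. They determine the derivatives of $\beta_{ij},\beta_{ji}$ in the direction $a$ by an affine map with determinant
$$a_j^2-\epsilon_i\epsilon_ja_i^2\neq0.$$
So every integral line $E_1$ over $\mathbb Ra$ lies in a unique integral 4-plane $E_4$ that is a graph over $x$.

Modulo the $dx_i$, the polar equations of $E_1$ are
$$dV_i,\qquad a_jd\beta_{ij}-a_id\beta_{ji},\qquad a_jd\beta_{ji}-\epsilon_i\epsilon_ja_id\beta_{ij}.$$
They have rank 16. For any flag $0\subset E_1\subset E_2\subset E_3\subset E_4$, the polar spaces of $0,E_1,E_2,E_3$ therefore have codimensions $4,16,16,16$. The sum is 52, so Cartan's test holds.

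The prescribed data and the linear ODE $\vartheta=0$ define an analytic integral curve over $\mathbb Ra$. Choose a complete flag of subspaces of $\mathbb R^4$ beginning with $\mathbb Ra$. Apply the Cartan–Kähler theorem three times, using the preimages of these subspaces as restraining manifolds. This extends the curve to a unique analytic solution. ∎

The coordinates in (2) are unique up to permutations, signs, translations and a common factor. Indeed, two nonzero solutions of (19) with $\kappa=0$ are pointwise proportional. Their ratio depends only on $x_i$ for every $i$, so it is constant. Thus the twelve functions cannot be absorbed by changes of coordinates.

The substitution $H\mapsto H-sV$, with $s$ constant, preserves (2). Hence regular parallel hypersurfaces of a triply Guichard hypersurface are again locally bendable.

**Example.** Take the involute of the unit circle
$$y_1=\cos t+t\sin t,\qquad y_2=\sin t-t\cos t,\qquad 0<t<\pi/2,$$
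and set
$$f(u,v,t,z)=(y_1e^{iu},\,y_2e^{iv},\,z)\in\mathbb C^2\times\mathbb R.$$
With $N=(-\sin t\,e^{iu},\cos t\,e^{iv},0)$, these are principal coordinates and
$$H=(y_1,y_2,t,1),\qquad V=(\sin t,-\cos t,1,0).$$
Conditions (2) hold, and $\lambda_2<\lambda_4<\lambda_1<\lambda_3$. With $\rho=t^2-z^2$, the bending is
$$\mathcal T=\big((\rho-2+2iu)\,y_1e^{iu},\ (\rho-2+2iv)\,y_2e^{iv},\ t^2z-\tfrac13z^3\big).$$
Equation (1) follows directly from $y_1y_1'+y_2y_2'=t$ and $(y_1')^2+(y_2')^2=t^2$. The conformal factor of a conformal Killing field is affine, whereas $\rho$ is not affine along the $z$-lines. So $\mathcal T$ is nowhere trivial.

## 6. Proof of Corollary D

It suffices to find, inside any open set, an open subset of one of the listed kinds. By Theorem B(3), we may assume that the multiplicities are $(2,1,1)$ and that $f$ is nowhere surface-like.

Let $f_t$ be the variation. The set where $\hat A_t$ is not scalar on $\Delta$ is open. On it, Lemma 1 makes $\Delta^\perp$ an eigendistribution of $f_t$, hence umbilical. Umbilicity is conformally invariant, so this set is empty.

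Proposition 2 now gives Codazzi tensors $D_t=I+E_t$ that satisfy (17), with $D_0=I$ and $\det D_t=1$. The family is nonconstant on every open set. Shrink the domain so that $r$ is constant. We have excluded $r=1$, and $r=3$ forces $D_t=I$. So $r=2$ and $D_t\in\operatorname{span}(I,J)$ for a trace-free $J\ne0$. After shrinking again, $J^2=0$, $I$ or $-I$.

If $J^2=0$, then $E_t$ is nilpotent, and $g$ is ruled by Section 3. Conversely, for ruled $g$ the tensors $tE$ solve (15) with $\kappa=1$.

If $J^2=I$, choose coordinates in which $D_t=\operatorname{diag}(s,1/s)$. By (17), $g_{uv}=\Gamma^1g_u+\Gamma^2g_v$ modulo $g$. Where $s^2\ne1$, put $z=1/(s^2-1)$. The Codazzi equation becomes
$$z_v=2\Gamma^1z,\qquad z_u=2\Gamma^2(z+1).$$
Its compatibility condition is
$$z(\Gamma^1_u-\Gamma^2_v)+2\Gamma^1\Gamma^2-\Gamma^2_v=0.$$
A nonconstant family gives two pointwise distinct solutions on some open set. There $\Gamma^1_u=\Gamma^2_v=2\Gamma^1\Gamma^2$.

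Conversely, under this condition there are solutions $z_0+z_1/t$ with $z_1\ne0$. Then $s^2=1+t/(z_1+tz_0)$ defines a family $D_t$ through $I$. By Proposition 2 it gives a nontrivial conformal variation.

If $J^2=-I$, the same computation applies with $v=\bar u$ and $|s|=1$, that is, $\operatorname{Re}z=-\frac12$. This reality condition propagates from one point, because the system is invariant under $z\mapsto-1-\bar z$. ∎

## 7. Proof of Theorem E

Use coordinates $(x^1,x^2,s)$ with $\Sigma=\{s=0\}$. Let $a,b\in\{1,2\}$ and $i,j\in\{1,2,s\}$. These subscripts on $f,\mathcal T,\rho$ denote partial derivatives. Equation (1) says that
$$h_{ij}=\langle f_i,\mathcal T_j\rangle+\langle f_j,\mathcal T_i\rangle-2\rho\langle f_i,f_j\rangle$$
vanishes.

Suppose $(f,\mathcal T,\rho)=(f_0,\mathcal T_0,\rho_0)$ and $f_s=\nu$ on $\Sigma$. Then $h=0$ on $\Sigma$ exactly when
$$\mathcal T_s=\rho_0\nu+\psi N-Y \tag{23}$$
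for some $\psi$, where $Y$ is tangent to $\Sigma$ and $\langle Y,f_a\rangle=\langle\mathcal T_a,\nu\rangle$. In that case, on $\Sigma$,
$$\begin{aligned}
\partial_sh_{ab}&=\partial_sh_{ab}-\partial_ah_{sb}-\partial_bh_{sa}\\
&=-2\big(\langle f_{ab},\mathcal T_s\rangle+\langle\mathcal T_{ab},\nu\rangle-2\rho_0\langle f_{ab},\nu\rangle+\rho_s\langle f_a,f_b\rangle\big)\\
&=-2(\gamma_\nu+\psi\alpha_N+\rho_sI_0)_{ab}.
\end{aligned} \tag{24}$$
Thus a hypersurface with a bending induces a strip on any surface in it. The restrictions of the forms $I,A,B$ to $T\Sigma$ are
$$I_0,\qquad\alpha_N,\qquad\gamma_N-\psi\alpha_\nu. \tag{25}$$

**(1)** It is classical that a hypersurface of $\mathbb R^4$ with a multiple principal curvature is conformally flat. So assume that the three $\lambda_i$ are distinct.

Suppose $I,A,B$ are independent at a point. Then they are independent on some tangent plane. If $B_{ij}\ne0$ for some $i\ne j$, take $\operatorname{span}(e_i,e_j)$. Otherwise they span all diagonal forms, and we take $(e_1+e_2+e_3)^\perp$. By (25), a small surface tangent to this plane carries a regular strip.

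Suppose instead that they are dependent on an open set. After a gauge change, $B=\tau A$. Equation (9) gives $e_i(\tau)\lambda_j=\theta(e_i)$ for both $j\ne i$. So $\theta=0$ and $\tau$ is locally a nonzero constant. By (8), $P/(2\tau)$ is the Schouten tensor. By (10) it is a Codazzi tensor, so $M$ is conformally flat.

**(2)** If $M$ is conformally flat, take $B=A$, $\theta=0$, and $P$ equal to twice the Schouten tensor. This solves (8)–(11) with $\kappa=0$, and is nontrivial away from umbilics. The umbilical case was treated in Section 3.

Given a regular analytic strip, consider the following nine equations for the nine unknowns $(f,\mathcal T,\rho)$:
$$\begin{gathered}
\langle f_{ss},f_j\rangle=0,\qquad\partial_sh_{sj}=0,\\
\partial_s^2h_{ab}-\partial_s\partial_ah_{sb}-\partial_s\partial_bh_{sa}+\partial_a\partial_bh_{ss}=0.
\end{gathered} \tag{26}$$
The initial values are $(f_0,\mathcal T_0,\rho_0)$. The initial $s$-derivatives are $\nu$, the vector (23), and $\rho_1$.

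Third derivatives cancel in the last equation. So (26) has second order and is affine in $(f_{ss},\mathcal T_{ss},\rho_{ss})$. We show that it can be solved for these derivatives near $\Sigma$.

Let $(U,W,\chi)$ lie in the kernel of its linear part on $\Sigma$. The first six equations give
$$U=mN,\qquad\langle W,f_j\rangle=-m\langle N,\mathcal T_j\rangle$$
for some number $m$. The last three give
$$\langle U,\mathcal T_{ab}\rangle+\langle W,f_{ab}\rangle-2\rho_0\langle U,f_{ab}\rangle+\chi\langle f_a,f_b\rangle=0.$$
With $l=\langle W,N\rangle$, this is
$$m(\gamma_N-\psi\alpha_\nu)+(l-\rho_0m)\alpha_N+\chi I_0=0.$$
Regularity forces $m=l=\chi=0$.

The Cauchy–Kovalevskaya theorem now gives a unique analytic solution. Since $h_{sj}=0$ on $\Sigma$, (26) gives $h_{sj}=0$ everywhere, and then $\partial_s^2h_{ab}=0$. By (6) and (24), both $h_{ab}$ and $\partial_sh_{ab}$ vanish on $\Sigma$. Hence $h=0$, and $\mathcal T$ is a bending. By (25) it is nowhere trivial near $\Sigma$.

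Any analytic extension satisfies (26) in coordinates given by the geodesics of $M$ normal to $\Sigma$. This proves uniqueness up to reparametrization.

**(3)** Let $p$ be a nonumbilic point and $\xi$ an analytic normal field. Take an analytic isothermal coordinate $z$ centred at $p$. The condition that $\mathcal T_0=\xi+df_0(Z)$ be a bending has the form $\partial Z/\partial\bar z=\ell(\xi)$, where $\ell$ is pointwise linear with analytic coefficients.

Solve this by integrating the power series termwise in $\bar z$. The 2-jet of $Z$ at $p$ then depends linearly on the 1-jet of $\xi$. So $\gamma(p)$ depends linearly on the 2-jet of $\xi$. It takes every value, since it equals the Hessian of $\xi$ when the 1-jet of $\xi$ vanishes.

Choose $\nu,N$ so that $\alpha_N(p)$ is not a multiple of $I_0$. Choose the 2-jet of $\xi$ so that $\gamma_\nu(p)=0$ and $\gamma_N(p)\notin\operatorname{span}(I_0,\alpha_N)$. Then (6) and regularity hold at $p$ with $\psi=0$.

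The trace-free part of (6) consists of two equations for two unknowns: the rotation angle of $(\nu,N)$, and $\psi$. The columns of its Jacobian are the trace-free parts of $\gamma_N-\psi\alpha_\nu$ and $\alpha_N$, which are independent. The analytic implicit function theorem gives a regular strip near $p$. It does so for every analytic $\xi$ whose 2-jet is sufficiently close to the chosen one. ∎

## References

[BCGGG] R. Bryant, S. S. Chern, R. Gardner, H. Goldschmidt and P. Griffiths, *Exterior Differential Systems*, Springer, 1991.

[BC] F. Burstall and D. Calderbank, *Conformal submanifold geometry I–III*, arXiv:1006.5700.

[CT] S. Canevari and R. Tojeiro, *Hypersurfaces of two space forms and conformally flat hypersurfaces*, arXiv:1508.02628.

[C1] É. Cartan, *La déformation des hypersurfaces dans l'espace conforme réel à $n\ge5$ dimensions*, Bull. Soc. Math. France 45 (1917), 57–121.

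[C2] É. Cartan, *Sur certaines hypersurfaces de l'espace conforme réel à cinq dimensions*, Bull. Soc. Math. France 46 (1918), 84–105.

[DJ] M. Dajczer and M. I. Jimenez, *Conformal infinitesimal variations of submanifolds*, arXiv:2002.02551.

[DJV] M. Dajczer, M. I. Jimenez and Th. Vlachos, *Conformal infinitesimal variations of Euclidean hypersurfaces*, arXiv:2005.05016.

[DT] M. Dajczer and R. Tojeiro, *Submanifold Theory: Beyond an Introduction*, Springer, 2019.

[JT] M. I. Jimenez and R. Tojeiro, *Infinitesimally Moebius bendable hypersurfaces*, arXiv:2307.16341.

[LMW] T. Li, X. Ma and C. Wang, *Deformation of hypersurfaces preserving the Möbius metric and a reduction theorem*, arXiv:1204.1408.
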